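\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic approximation by iterated truncation]{Real analytic
approximation of Lipschitz functions by iterated truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real analytic approximation, Lipschitz function, separating
polynomial, Gaussian convolution}

\begin{abstract}
Azagra, Fry and Keener proved that, on a separable Banach space with a
separating polynomial, each Lipschitz function $f$ is a uniform limit of
real analytic functions with Lipschitz constants at most $C\Lip(f)$, where
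$C$ depends only on the space. We give a short, self-contained proof, which
consists in composing truncations of the real line and convolving the
result with a Gaussian. It needs no sup-partitions of unity, no analytic
norm on $c_0$, no implicit function theorem and no reduction to bounded
functions. On Hilbert space the same argument gives $C=1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

On $\R^n$, convolution with a narrow Gaussian turns a Lipschitz function
into a uniformly close real analytic function, and does not increase its
Lipschitz constant. Such convolutions underlie Whitney's approximation
theorem \cite{W}. In infinite dimensions there is no Lebesgue measure to
integrate against. Kurzweil \cite{K} got around this on separable spaces
with a \emph{separating polynomial}, that is, a continuous polynomial $p$
such that $p(0)=0<\inf_{\|x\|=1}|p(x)|$. By integrating over the values of
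finitely many translates of a polynomial, he showed that continuous
functions on these spaces are uniform limits of real analytic ones.

Kurzweil's construction imitates a partition of unity and gives no control
of Lipschitz constants. In smooth approximation such control was gained
through the sup-partitions of unity of Fry \cite{F}, developed further by
H\'ajek and Johanis \cite{HJ}. Fry and Keener \cite{FK} found an analytic
version, valid for bounded functions on bounded sets. The global result is
due to Azagra, Fry and Keener \cite[Theorem 1]{AFK}.

\begin{theorem}\label{main}
For each separable real Banach space $X$ with a separating polynomial there
is a constant $C\geq1$ with the following property. If $f:X\to\R$ is
Lipschitz and $\varepsilon>0$, then some real analytic $g:X\to\R$ satisfies
\[
\sup_X|f-g|\leq\varepsilon\qquad\text{and}\qquad\Lip(g)\leq C\Lip(f).
\]
\end{theorem}

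The proof in \cite{AFK} constructs an analytic sup-partition of unity and
combines its members by means of an analytic norm on $c_0$, whose complex
extension is controlled by a quantitative implicit function theorem. This
handles functions with values in $[0,1]$. Two gluing constructions then
lead to bounded and to unbounded functions. Johanis \cite{J} gave a
considerably shorter proof, which builds on \cite{K,F,HJ} and remains
within the sup-partition method.

Our purpose is to prove Theorem \ref{main} without that method, and so
without any of the steps just listed. We obtain $g$ as the limit of one
explicit sequence of Gaussian integrals, whether or not $f$ is bounded. The
polynomial serves only to provide a function of the following kind. Here
$\widetilde X$ is the complexification of $X$, and
$W_\delta=\{x+iy: x,y\in X,\ \|y\|<\delta\}$.

\begin{definition}
A function $Q:X\to\R$ is \emph{admissible} if $Q(x)\geq\|x\|$ on $X$ and,
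for some $\delta,K>0$, it has a holomorphic extension
$\widetilde Q:W_\delta\to\C$ such that
\begin{equation}\label{adm}
|\widetilde Q(x+h)-Q(x)|\leq K\|h\|
\qquad(x\in X,\ h\in\widetilde X,\ \|h\|<\delta).
\end{equation}
\end{definition}

Taking $h\in X$ and subdividing segments, one sees that an admissible
function is $K$-Lipschitz on $X$.

\begin{theorem}\label{general}
If a separable real Banach space $X$ has an admissible function $Q$, then
the conclusion of Theorem \ref{main} holds with $C=\Lip(Q)$.
\end{theorem}

This includes \cite[Theorem 2]{AFK}. The hypothesis there provides a
function $Q_0\geq0$ with a Lipschitz holomorphic extension to some
$W_\delta$, and numbers $m,M>0$ with $Q_0(x)\geq m\|x\|$ for $\|x\|\geq M$.
In that case $M+Q_0/m$ is admissible.

For Hilbert space, \cite[Theorem 4]{AFK} gives
$\Lip(g)\leq\Lip(f)+\varepsilon$. Its proof requires, in addition, the
Lasry--Lions regularization \cite{LL} and a theorem on the approximation of
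derivatives from \cite{AFK2}. Because the constant in Theorem \ref{general}
is explicit, we need neither.

\begin{theorem}\label{hilbert}
If $X$ is a separable Hilbert space, or is $\ell_d$ or $L_d[0,1]$ for an
even integer $d\geq 2$, then the conclusion of Theorem \ref{main} holds with
$C=1$.
\end{theorem}

Analytic approximation preserving the Lipschitz constant was recently
obtained by Wang \cite[Theorem 8.1]{Wa}, even for vector-valued maps, on
suitably normed spaces that have both a separating polynomial and an
unconditional finite-dimensional decomposition. It appears there as an
application of a theory of fine $C^1$ analytic approximation. The interest
of Theorem \ref{hilbert} therefore lies in its proof.

\section{An outline of the proof}

Let $f$ be $1$-Lipschitz and let $(x_j)$ be dense in $X$. By scaling, it is
enough to approximate $f$ within a constant independent of $f$.

The value $f(x)$ lies in each of the intervals with centre $f(x_j)$ and
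radius $Q(x-x_j)$. Decrease all these radii by a fixed amount $b$, stopping
at zero, so that the $j$th interval shrinks to a point when $x_j$ is near
$x$. Let $T_j$ be the nearest point map of $\R$ onto the shortened
interval, and consider
\[
T_1\circ T_2\circ\dots\circ T_n(0).
\]
This number is built from maxima and minima, so it is a $1$-Lipschitz
function of the radii in the supremum norm, however large $n$ is. As soon
as one interval is a point, it no longer changes with $n$, and it lies
within $b$ of $f(x)$.

To make it analytic we convolve in the $j$th radius with the normalized
Gaussian $e^{-jt^2}$. In the difference between stages $n$ and $n-1$,
imaginary parts of size $\eta$ cost a factor of at most $e^{\eta^2n^2}$,
while each $j<n$ with $x_j$ near $x$ gains a factor $e^{-j}$. We let every
point of the sequence $(x_j)$ recur along an arithmetic progression. The
total gain is then $e^{-cn^2}$ with $c=c(x)>0$, which outweighs the cost
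when $\eta$ is small.

Several ingredients are borrowed. Gaussian integration in the variables
$Q(x-x_j)$, with a centre near $x$ making the late terms small on a complex
neighborhood of $x$, goes back to Kurzweil \cite{K} and is used in
\cite{FK,AFK}. The function $Q$ of Section \ref{prelim} is, up to an
additive constant, that of \cite[Lemma 2]{AFK}; we prove what we need about
it. The bounds $f(x_j)\pm\|x-x_j\|$ are those of the McShane--Whitney
extension formulas \cite{Mc,W}. Adding new maps on the inside of a
composition, so that it freezes once it is constant, is familiar from the
coupling from the past of Propp and Wilson \cite{PW}. What this note
contributes is the use of iterated truncations in place of sup-partitions,
together with the periodic repetition of the centres, which allows the same
Gaussian weights to serve at every stage.

\section{Notation and complexifications}

Throughout, $X\neq\{0\}$ is a real Banach space, polynomials are
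continuous, and $\Lip(f)$ is the least Lipschitz constant of $f$. We write
$r^+=\max\{r,0\}$. For $w\in\C^n$ we put $\|w\|_\infty=\max_j|w_j|$ and
$w'=(w_1,\dots,w_{n-1})$.

The space $\widetilde X=X\oplus iX$ carries the norm
$\|x+iy\|=\sup_\theta\|x\cos\theta-y\sin\theta\|$. The strip $W_\delta$ is
the union of the open balls of radius $\delta$ in $\widetilde X$ centred at
points of $X$, and it is invariant under translation by vectors of $X$. A
bounded multilinear form on $X$ extends to a bounded complex multilinear
form on $\widetilde X$, so a polynomial $q$ on $X$ extends to a polynomial
$\widetilde q$ on $\widetilde X$; see \cite{MST}.

We use these basic facts on holomorphic maps defined on open subsets of
complex Banach spaces \cite{Mu}: they are stable under composition and under
uniform limits, and each is locally the sum of a uniformly convergent
series of homogeneous polynomials. In particular, $g:X\to\R$ is real
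analytic if every $x\in X$ is the centre of a ball $B\subset\widetilde X$
such that $g|_{B\cap X}$ extends holomorphically to $B$.

\section{Preliminary results: admissible functions}\label{prelim}

\begin{lemma}\label{homog}
If $X$ has a separating polynomial, then there are an even integer $d\geq2$
and a $d$-homogeneous polynomial $q$ with $q(x)\geq\|x\|^d$ on $X$.
\end{lemma}

\begin{proof}
Write the separating polynomial as $p=p_1+\dots+p_m$, with $p_l$
homogeneous of degree $l$, and put $d=2\cdot m!$. The exponents $d/l$ are
even integers, so $\sum_l p_l^{d/l}$ is a $d$-homogeneous polynomial with
nonnegative summands. At each point of the unit sphere some $|p_l|$ is at
least $\frac1m\inf_{\|x\|=1}|p(x)|$. Hence the sum has a positive infimum on
the sphere, and a suitable multiple of it serves as $q$.
\end{proof}

\begin{lemma}\label{root}
Let $d\geq2$, and let $q$ be a $d$-homogeneous polynomial with
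$q(x)\geq\|x\|^d$ on $X$. Then $Q=(1+q)^{1/d}$ is admissible.
\end{lemma}

\begin{proof}
Clearly $Q(x)\geq\max\{1,\|x\|\}$. Let $A$ be the symmetric $d$-linear form
of $\widetilde q$, and put $K=2^d\|A\|\geq1$ and $\delta=1/(2K)$. For
$x\in X$ and $h\in\widetilde X$ with $\|h\|<\delta$,
\[
|\widetilde q(x+h)-q(x)|
\leq\|A\|\sum_{l=1}^d\binom dl\|x\|^{d-l}\|h\|^l
\leq K\,Q(x)^{d-1}\|h\|.
\]
Therefore
\[
1+\widetilde q(x+h)=Q(x)^d(1+\zeta),\qquad\text{where}\quad
|\zeta|\leq\frac{K\|h\|}{Q(x)}<\frac12 .
\]
Thus $1+\widetilde q$ has positive real part on $W_\delta$, and its
principal $d$th root $\widetilde Q$ is a holomorphic extension of $Q$. The
derivative of $(1+\zeta)^{1/d}$ has modulus at most $2/d\leq1$ on the disc
$|\zeta|<1/2$, so
\[
|\widetilde Q(x+h)-Q(x)|=Q(x)\,|(1+\zeta)^{1/d}-1|
\leq Q(x)|\zeta|\leq K\|h\|.\qedhere
\]
\end{proof}

\section{Proof of the main result}

Let $X$ be separable, and let $Q$ be admissible with constants $\delta,K$.
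Until the final rescaling, $f:X\to\R$ is $1$-Lipschitz and $f(0)=0$.

Choose a dense sequence $(a_k)_{k\geq1}$ in $X$ with $\|a_k\|\leq k$, for
instance by inserting enough zeros into any dense sequence. The sets
\[
J_k=\{2^{k-1},\ 3\cdot2^{k-1},\ 5\cdot2^{k-1},\dots\},\qquad k\geq1,
\]
partition the positive integers. Put $x_j=a_k$ for $j\in J_k$. Since
$k\leq2^{k-1}$, we have $|f(x_j)|\leq\|x_j\|\leq j$. The first $N$ elements
of $J_k$ add up to $2^{k-1}N^2$, and $J_k$ has density $2^{-k}$, so
\begin{equation}\label{density}
\lim_{n\to\infty}\frac1{n^2}\sum_{j\in J_k,\ j<n}j=2^{-k-1}.
\end{equation}

\subsection{Iterated truncations.}

For $j\geq1$ and $r,t\in\R$, let
\[
T_{j,r}(t)=\max\bigl\{f(x_j)-r^+,\ \min\{t,\ f(x_j)+r^+\}\bigr\}.
\]
This is the point of $I_{j,r}=[f(x_j)-r^+,\,f(x_j)+r^+]$ nearest to $t$. In
particular, $T_{j,r}$ is constant if $r\leq0$. Define $F_0=0$ and
\[
F_n(y)=T_{1,y_1}\circ T_{2,y_2}\circ\dots\circ T_{n,y_n}(0),
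\qquad y\in\R^n.
\]

\begin{lemma}\label{trunc}
Let $n\geq1$ and $y\in\R^n$.
\begin{enumerate}
\item $F_n$ is $1$-Lipschitz with respect to $\|\cdot\|_\infty$.
\item Let $s\in\R$ and $b\geq0$. If $|f(x_j)-s|\leq y_j+b$ for all
$j\leq n$, and $y_m\leq0$ for some $m\leq n$, then $|F_n(y)-s|\leq b$.
\item $|F_n(y)-F_{n-1}(y')|\leq n$, and this difference vanishes if
$y_j\leq0$ for some $j<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Maxima and minima of $1$-Lipschitz functions are $1$-Lipschitz, so
\[
|T_{j,r}(t)-T_{j,\rho}(\tau)|\leq\max\{|r-\rho|,\,|t-\tau|\}.
\]
Apply this successively for $j=n,n-1,\dots,1$.

(2) By hypothesis each $I_{j,y_j}$ meets $I=[s-b,s+b]$. The point
$T_{j,y_j}(t)$ lies between $t$ and any given point of $I_{j,y_j}$. Taking
the latter point in $I$, we see that $T_{j,y_j}(I)\subset I$. Moreover
$I_{m,y_m}$ is a single point, which must lie in $I$. So $T_{m,y_m}$ maps
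all of $\R$ into $I$, and the maps applied after it keep the value in $I$.

(3) Let $\Phi=T_{1,y_1}\circ\dots\circ T_{n-1,y_{n-1}}$, the identity if
$n=1$. The difference equals $\Phi(T_{n,y_n}(0))-\Phi(0)$. The map $\Phi$
is $1$-Lipschitz, and it is constant if $y_j\leq0$ for some $j<n$. Finally
$|T_{n,y_n}(0)|\leq|f(x_n)|\leq n$, because $f(x_n)\in I_{n,y_n}$.
\end{proof}

\subsection{Gaussian convolution.}

For $w\in\C^n$ put
\[
\gamma_n(w)=\prod_{j=1}^n\sqrt{j/\pi}\;e^{-jw_j^2},
\qquad
G_n(w)=\int_{\R^n}F_n(y)\,\gamma_n(w-y)\,dy.
\]
Each factor of $\gamma_n$ restricts to a probability density on $\R$. By
Lemma \ref{trunc}(3) the function $F_n$ is bounded. Hence the integral
converges locally uniformly in $w$, and $G_n$ is entire. It is real valued
on $\R^n$.

\begin{lemma}\label{gauss}
Let $n\geq2$.
\begin{enumerate}
\item On $\R^n$, the function $G_n$ is $1$-Lipschitz with respect to
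$\|\cdot\|_\infty$, and $|G_n-F_n|\leq2$.
\item Let $w\in\C^n$ and $S\subset\{1,\dots,n-1\}$. If $|\im w_j|\leq\eta$
for all $j\leq n$, and $\re w_j\leq-1$ for all $j\in S$, then
\[
|G_n(w)-G_{n-1}(w')|\leq n\exp\Bigl(\eta^2n^2-\sum_{j\in S}j\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For real $w$ we have $G_n(w)=\int_{\R^n}F_n(w-v)\gamma_n(v)\,dv$, so
$G_n$ inherits the Lipschitz bound of Lemma \ref{trunc}(1). The $j$th
factor of $\gamma_n$ has fourth moment $3/(4j^2)$. By H\"older's inequality
and $\|v\|_\infty^4\leq\sum_jv_j^4$,
\[
|G_n(w)-F_n(w)|\leq\int_{\R^n}\|v\|_\infty\,\gamma_n(v)\,dv
\leq\Bigl(\sum_{j=1}^n\frac3{4j^2}\Bigr)^{1/4}\leq2.
\]

(2) The integral $\int_\R\sqrt{n/\pi}\,e^{-n(w_n-t)^2}dt$ is an entire
function of $w_n$. It equals $1$ on $\R$, and hence on $\C$. Therefore
\[
G_n(w)-G_{n-1}(w')
=\int_{\R^n}\bigl(F_n(y)-F_{n-1}(y')\bigr)\gamma_n(w-y)\,dy.
\]
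By Lemma \ref{trunc}(3), the first factor of the integrand has modulus at
most $n$, and it vanishes unless $y_j>0$ for every $j\in S$. The second
satisfies
\[
|\gamma_n(w-y)|=e^{\sum_{j=1}^nj(\im w_j)^2}\gamma_n(\re w-y)
\leq e^{\eta^2n^2}\gamma_n(\re w-y).
\]
Integrating one variable at a time, we obtain
\[
|G_n(w)-G_{n-1}(w')|\leq n\,e^{\eta^2n^2}
\prod_{j\in S}\int_0^\infty\sqrt{j/\pi}\;e^{-j(t-\re w_j)^2}\,dt.
\]
For $j\in S$ and $t\geq0$ we have $(t-\re w_j)^2\geq t^2+1$, so the $j$th
integral is at most $e^{-j}$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}.}

Put $b=Q(0)+3$, and define holomorphic functions on $W_\delta$ by
\[
u_j(z)=\widetilde Q(z-x_j)-b,
\qquad
g_n(z)=G_n\bigl(u_1(z),\dots,u_n(z)\bigr).
\]
They are real valued on $X$. We show that $g=\lim_n g_n$ exists on $X$, is
real analytic, and satisfies
\begin{equation}\label{goal}
\Lip(g)\leq\Lip(Q),\qquad\sup_X|g-f|\leq b+2.
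\end{equation}

\emph{Analyticity.} Fix $x\in X$. By density there is $k$ with
$Q(x-a_k)\leq Q(0)+1$, that is,
\begin{equation}\label{near}
u_j(x)\leq-2\qquad\text{for all }j\in J_k.
\end{equation}
Define $\eta\in(0,1)$ by $\eta^2=2^{-k-3}$, and let $B$ be the open ball of
$\widetilde X$ with centre $x$ and radius $\min\{\delta,\eta/K\}$. For
$z\in B$, inequality \eqref{adm} gives $|u_j(z)-u_j(x)|\leq\eta$ for every
$j$. Hence $|\im u_j(z)|\leq\eta$ for every $j$, and $\re u_j(z)\leq-1$ for
$j\in J_k$. By \eqref{density}, there is $n_0\geq2$ such that
$\sum_{j\in J_k,\,j<n}j\geq2\eta^2n^2$ for $n\geq n_0$. Lemma
\ref{gauss}(2), with $S=\{j\in J_k:j<n\}$, now yields
\[
|g_n(z)-g_{n-1}(z)|\leq n\,e^{-\eta^2n^2}\qquad(z\in B,\ n\geq n_0).
\]
These bounds are summable, so $(g_n)$ converges uniformly on $B$ to a
holomorphic function. As $x$ was arbitrary, $g$ is well defined and real
analytic on $X$.

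\emph{The Lipschitz constant.} Every $u_j$ is $\Lip(Q)$-Lipschitz on $X$.
By Lemma \ref{gauss}(1) so is $g_n$ for $n\geq2$, and therefore so is $g$.

\emph{The error.} For $x\in X$ and every $j$,
\[
|f(x_j)-f(x)|\leq\|x-x_j\|\leq Q(x-x_j)=u_j(x)+b.
\]
By \eqref{near}, $u_m(x)\leq0$ for some $m$. For $n>m$, Lemma
\ref{trunc}(2) with $s=f(x)$ gives
$|F_n(u_1(x),\dots,u_n(x))-f(x)|\leq b$, and then Lemma \ref{gauss}(1)
gives $|g_n(x)-f(x)|\leq b+2$. Letting $n\to\infty$ completes the proof of
\eqref{goal}.

\emph{Rescaling.} Now let $f$ be any Lipschitz function, let
$\varepsilon>0$, and put $L=\Lip(f)$. If $L=0$, take $g=f$. Otherwise set
\[
\lambda=\frac{\varepsilon}{L(b+2)},\qquad
f_*(x)=\frac{f(\lambda x)-f(0)}{\lambda L}.
\]
The function $f_*$ is $1$-Lipschitz and vanishes at $0$, so it has a real
analytic approximation $g_*$ as in \eqref{goal}. Then
$g(x)=f(0)+\lambda L\,g_*(x/\lambda)$ is real analytic,
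$\Lip(g)\leq\Lip(Q)L$, and $|g-f|\leq\lambda L(b+2)=\varepsilon$ on $X$.
This proves Theorem \ref{general}; note that $\Lip(Q)\geq1$, because
$Q(x)\geq\|x\|$ for all $x$.

By Lemmas \ref{homog} and \ref{root}, a space with a separating polynomial
has an admissible function, so Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{hilbert}}

On each of the spaces in question, $q(x)=\|x\|^d$ is a $d$-homogeneous
polynomial, with $d=2$ for Hilbert space. By Lemma \ref{root}, the function
$Q(x)=(1+\|x\|^d)^{1/d}$ is admissible. The derivative of
$t\mapsto(1+t^d)^{1/d}$ lies in $[0,1]$ for $t\geq0$, so $\Lip(Q)\leq1$.
Theorem \ref{general} now gives $C=1$. \qed

\end{document}
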